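# Absence of Order by Disorder in Heisenberg Pyrochlores with Open Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a finite set $\Lambda$ of tetrahedra of the pyrochlore lattice, the ground states of the classical Heisenberg antiferromagnet on $\Lambda$ form a singular real algebraic set. According to Moessner and Chalker, thermal fluctuations select special ground states when a certain weight on this set is not integrable. Their power counting is marginal for this model, and the accepted answer rests on simulations. We prove that the weight is integrable for every $\Lambda$, and that the Gibbs measure converges at low temperature to a measure equivalent to the volume on the ground states. The proof shows that the total spins of the tetrahedra have a continuous joint density bounded by $C^{|\Lambda|}$. We deduce that the bulk free energy per spin is $-\frac34T\log T+O(T)$. We also exclude selection in the thermodynamic limit for all films, wires and periodically perforated lattices. For the full lattice, with the volume limit taken first, we exclude every form of selection except complete collinearity.

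## 1 Introduction

A frustrated magnet can have many ground states that are unrelated by symmetry. At low temperature its Gibbs measure may concentrate on a small subset of them, namely those with the softest fluctuations. This effect is called *order by disorder* [VBCC]. A standard example in the physics literature is the selection of coplanar states on the kagome lattice [CHS].

The standard example in which no selection is expected is the Heisenberg antiferromagnet on the pyrochlore lattice, a network of corner-sharing tetrahedra. Since the work of Villain [Vi] it has been the prototype of a classical spin liquid. Each site $k$ carries a unit vector $S_k\in\mathbb S^2$, and a finite set $\Lambda$ of tetrahedra, with open boundary, has energy

$$H_\Lambda=\frac12\sum_{v\in\Lambda}|L_v|^2,\qquad L_v=\sum_{k\in v}S_k .$$

Up to a constant, this is the sum of $S_k\cdot S_l$ over the edges of these tetrahedra.

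Moessner and Chalker [MC1, MC2] turned the question of selection into a question of integrability; see also [Ch, §1.5]. Integrating out harmonic fluctuations gives a ground state $x$ the weight

$$\prod_j\epsilon_j(x)^{-1/2},\tag{1.1}$$

where the $\epsilon_j$ are the transverse eigenvalues of the Hessian. This weight blows up at singular ground states, and selection occurs if it is not integrable.

Their power counting does not decide the case of Heisenberg spins on tetrahedra. Within distance $\delta$ of a collinear state there are four small coordinates per tetrahedron, subject to two linear constraints and one quadratic constraint. The resulting factor per tetrahedron is $\delta^4\delta^{-2}\delta^{-2}=1$, so the model is *marginal*. Moreover, this count ignores all other singular ground states.

For a single tetrahedron the weight is computed, and found to be integrable, in [MC2, §IV A]. For extended samples the evidence against selection comes from Monte Carlo simulations [Re, MC1, MC2] and from approximate comparisons of free energies [GS]. The question is delicate, since a weak second-neighbour coupling already produces collinear order in simulations [CMT]. Rigorous work on other continuous spin models, such as [BCK, BCN], proves the presence of selection. The limit theorem of [Hw] requires smooth, nondegenerate minima. We know of no earlier proof of integrability for general $\Lambda$.

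### 1.1 Main mathematical results

Our first result settles the marginal case.

> **Theorem 1.1.** For every finite $\Lambda$, the weight (1.1) is integrable over the ground states. As $T\to0$, the Gibbs measure converges to the probability measure with density proportional to (1.1). In particular, no set of ground states of volume zero is selected.

The precise statement is Theorem 4.1, which also allows a magnetic field. It follows from an estimate that is uniform in the sample (Theorems 3.4 and 4.2).

> **Theorem 1.2.** For independent uniform spins, the vector $(L_v)_{v\in\Lambda}$ has a continuous density bounded by $C^{|\Lambda|}$, with $C$ absolute. The free energy per spin of the infinite lattice is $-\frac34T\log T+O(T)$.

The coefficient $3/4$ is the specific heat predicted by equipartition. Uniformity also lets us take the volume limit before the limit $T\to0$ (Theorem 5.6).

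> **Theorem 1.3.** Consider a periodic sample other than the full lattice, for example a film, a wire, or the lattice with one tetrahedron removed from each cell of an arbitrarily large period. Every zero-temperature limit of invariant Gibbs states is locally absolutely continuous with respect to the volume on ground states. For the full lattice, every such limit is a mixture of a state with this property and a state in which all spins are collinear.

We do not exclude the collinear component in the last sentence. We also do not treat finite samples with periodic boundary conditions, or the decay of correlations.

The proof of Theorem 1.2 has three ingredients.

- We sort configurations by the dyadic size of $|S_k\times S_l|$ on every bond. This is a real analogue of sorting jets by orders of vanishing, as in [Mu]. For the link between singularities of fibres and continuity of densities, see [AA]. No result of those papers is used.
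- We build configurations layer by layer, as Moessner and Chalker do for ground states [MC2, §III B]. This bounds the mass of each dyadic class, although a single such bound is not summable.
- We take the geometric mean over twelve ways of sweeping the lattice, in the spirit of [LW]. The growing and decaying factors cancel when all scales agree, which reflects marginality. What remains penalizes every change of scale between neighbouring bonds, and the boundary fixes the overall scale.

### 1.2 Structure of the paper

Section 2 describes the lattice, its sweeps, and the natural measures on the fibres of the total spin map. Section 3 proves the uniform bound on these measures. Section 4 applies it to finite samples and to the free energy. Section 5 treats infinite samples.

## 2 Geometry of the Pyrochlore Lattice

In this section we fix coordinates and express the fibre measures as iterated integrals.

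### 2.1 Tetrahedra, bonds and sweeps

Let $\mathcal F=\{x\in(4\mathbb Z)^3: x_1+x_2+x_3\in8\mathbb Z\}$, and put

$$a_0=(1,1,1),\quad a_1=(1,-1,-1),\quad a_2=(-1,1,-1),\quad a_3=(-1,-1,1).$$

We identify a tetrahedron with its centre. The tetrahedra are the points $v\in\mathcal F$, with sites $v+a_i$, and the points $v\in\mathcal F+2a_0$, with sites $v-a_i$. A site $k$ of $v$ belongs to exactly one other tetrahedron,

$$v^k=2k-v .$$

A *bond* is a pair of sites of one tetrahedron. The six bonds of $v$ have midpoints $v\pm e_j$, $j=1,2,3$. For a set $\Lambda$ of tetrahedra, $V(\Lambda)$ denotes the set of their sites.

**Definition 2.1.** A *sweep* is one of the twelve pairs $(e,e')=(\pm e_j,\pm e_{j+1})$, with $j$ taken modulo $3$. It orders $\mathbb Z^3$ lexicographically by $(e\cdot x,\ e'\cdot x,\ (e\times e')\cdot x)$. We call $e\cdot x$ the *height* of $x$. The *top* and *bottom* bonds of $v$ are those with midpoints $v+e$ and $v-e$.

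The two sites of the top bond have $e'$-coordinates $e'\cdot v\pm1$, and so do the two sites of the bottom bond. Each site is a top site of one of its tetrahedra and a bottom site of the other. A site of $V(\Lambda)$ is an *input* of $\Lambda$ if it is not a top site of a tetrahedron in $\Lambda$.

A sweep chooses the spins of $V(\Lambda)$ in *steps* of two kinds:

- an *input step*, located at an input $k$, chooses $S_k$;
- a *pair step*, located at $v\in\Lambda$, chooses the two top spins of $v$.

Steps are performed in the order of their locations. Every spin is chosen exactly once, and the bottom spins of $v$ are chosen before its pair step. We write $P_v$ for their sum.

### 2.2 Sums of two spins

We write $\sigma$ for the uniform probability measure on $\mathbb S^2$ and on its powers. For $0<|P|<2$, the pairs of unit vectors with sum $P$ are

$$S=\tfrac12P+R_Pu,\qquad S'=\tfrac12P-R_Pu,\qquad R_P=\sqrt{1-|P|^2/4},\tag{2.1}$$

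where $u$ runs over the unit circle of $P^\perp$. All of them have the same value of

$$|S\times S'|=R_P|P|=:s_P .$$

Let $\kappa_P$ be the uniform measure of total mass $1/(8\pi|P|)$ on this circle of pairs. Set $\kappa_P=0$ if $P=0$ or $|P|\ge2$.

**Lemma 2.2.** *Let $x\in\mathbb S^2$ and $0<t\le1$.*

1. *$\sigma\otimes\sigma=\int_{\mathbb R^3}\kappa_P\,dP$.*
2. *$\sigma\{|S\times x|\le t\}\le t^2$.*
3. *For $0<|P|<2$ we have $\kappa_P\{|S\times x|\le t\}\le t/(2s_P)$, and likewise for $S'$.*

*Proof.* Under $\sigma\otimes\sigma$, the variable $|S+S'|^2=2+2S\cdot S'$ is uniform on $[0,4]$. By rotation invariance, $S+S'$ has density $1/(8\pi|P|)$ on the ball of radius $2$, and $u$ is conditionally uniform. This proves (1). The measure in (2) equals $1-\sqrt{1-t^2}$.

If $|S\times x|\le t$, then $S$ is within distance $\sqrt2\,t$ of $x$ or of $-x$. A ball of radius $b$ covers at most a fraction $b/R$ of a circle of radius $R$. The mass in (3) is therefore at most $2\sqrt2\,t/(8\pi|P|R_P)\le t/(2s_P)$. ∎

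### 2.3 Measures on the fibres

Let $\Lambda$ be finite and nonempty. Put

$$X=(\mathbb S^2)^{V(\Lambda)},\qquad \mathbf L=(L_v)_{v\in\Lambda}:X\to(\mathbb R^3)^\Lambda,\qquad D=2|V(\Lambda)|-3|\Lambda| .$$

For a bond $\beta=\{k,l\}$ let $s_\beta=|S_k\times S_l|$. Let $X^\circ\subset X$ be the open set on which $s_\beta>0$ for every bond of $\Lambda$. Its complement is $\sigma$-null.

The map $\mathbf L$ is a submersion on $X^\circ$. Indeed, its derivative in the top spins of a sweep is block triangular, and each diagonal block has image $S^\perp+S'^\perp=\mathbb R^3$. We put $J=\det(d\mathbf L\,d\mathbf L^*)^{1/2}$.

Given a sweep and $\ell\in(\mathbb R^3)^\Lambda$, form the iterated measure that uses $\sigma$ at every input step and $\kappa_{\ell_v-P_v}$ at the pair step $v$. Let $\omega_\ell$ be its restriction to $X^\circ$. It is carried by $\mathbf L^{-1}(\ell)$.

**Proposition 2.3.** *For every $\ell$, the measure $\omega_\ell$ is independent of the sweep, and*

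$$\omega_\ell=(4\pi)^{-|V(\Lambda)|}\,J^{-1}\,\mathcal H^D\big|_{\mathbf L^{-1}(\ell)\cap X^\circ},\tag{2.2}$$

*where $\mathcal H^D$ is Hausdorff measure. The function $\ell\mapsto\omega_\ell(F)$ is continuous for $F\in C_c(X^\circ)$, and*

$$\sigma=\int\omega_\ell\,d\ell .\tag{2.3}$$

*Proof.* Formula (2.3) follows by applying Lemma 2.2(1) at each pair step, with the substitution $P=\ell_v-P_v$.

Let $F\in C_c(X^\circ)$. Then $F$ vanishes unless every top bond has $s_\beta\ge\varepsilon$, for some $\varepsilon>0$. The set $\{s_P\ge\varepsilon\}$ is a compact subset of $\{0<|P|<2\}$, where $\kappa_P$ is weakly continuous in $P$. Each successive integration therefore preserves continuity in $\ell$ and in the earlier spins.

Thus $\omega_\ell(F)$ is a continuous density of $\mathbf L_*(F\sigma)$. By the coarea formula for the submersion $\mathbf L|_{X^\circ}$, the integral of $F$ against the right side of (2.2) is also a continuous density of this measure. The two agree for every $\ell$. ∎

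## 3 Boundedness of the Fibre Measures

Throughout this section $\Lambda$ is finite and $\ell$ is arbitrary. We show that $\omega_\ell$ has uniformly little mass near the complement of $X^\circ$.

On $X^\circ$ define the *scale* $n_\beta\in\mathbb Z_{\ge0}$ of a bond by

$$2^{-n_\beta-1}<s_\beta\le2^{-n_\beta}.$$

Let $X_{\mathbf n}$ be the set of configurations with scales $\mathbf n=(n_\beta)$. For $v\in\Lambda$ put

$$M_v=\max_{\beta\subset v}n_\beta,\qquad O_v=M_v-\min_{\beta\subset v}n_\beta ,$$

and put $M_v=0$ for $v\notin\Lambda$. For a site $k$ of $v$ put $\Delta_k=|M_v-M_{v^k}|$. The total variation of the scales is

$$\mathcal E(\mathbf n)=\sum_{v\in\Lambda}O_v+\sum_{k\in V(\Lambda)}\Delta_k .$$

Finally, for a bond $\beta\subset v$, let $m_\beta$ be the largest scale among the four bonds of $v$ that share exactly one site with $\beta$.

### 3.1 Preliminary results

Fix a sweep. For $v\in\Lambda$ let $\beta(v)$ be its top bond and $\gamma(v)$ its bottom bond. Let $k(v)$ be the site of $\gamma(v)$ with the larger $e'$-coordinate.

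**Lemma 3.1.** *We have $\omega_\ell(X_{\mathbf n})\le2^{-A}$, where*

$$A=\sum_{v\in\Lambda}\big(m_{\beta(v)}-n_{\beta(v)}\big)+\sum_{w\in\Lambda}\big(n_{\gamma(w)}-M_{w^{k(w)}}\big)_+ .\tag{3.1}$$

*Proof.* At each step we retain some of the conditions defining $X_{\mathbf n}$, involving only spins chosen at that step or earlier. We bound the mass of the permitted choices uniformly in the earlier spins. Integrating from the last step to the first then multiplies these bounds.

Consider the pair step $v$, and write $\beta=\beta(v)$. Let $\gamma$ be any bond of $\Lambda$ that joins a top site of $v$ to a site chosen earlier. The condition on $s_\beta$ can hold only if $P=\ell_v-P_v$ has $s_P>2^{-n_\beta-1}$. By Lemma 2.2(3), the conditions on $s_\beta$ and $s_\gamma$ together leave mass at most

$$2^{\,n_\beta-n_\gamma}.\tag{3.2}$$

Each of the four bonds of $v$ adjacent to $\beta$ may serve as $\gamma$. So the pair step has mass at most $2^{n_\beta-m_\beta}$, while an input step has mass at most $1$. This accounts for the first sum in (3.1).

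For each $w\in\Lambda$ we now improve the bound at one step. Write $k=k(w)$ and $\gamma=\gamma(w)=\{k,k'\}$.

*Case 1: neither $k$ nor $k'$ is an input.* Then $v=w^k$ and $v'=w^{k'}$ belong to $\Lambda$. They have the same height, and $e'\cdot v'=e'\cdot v-4$. Hence $S_{k'}$ is chosen before the pair step $v$, and (3.2) applies to $\gamma$ at that step. The bound there improves by the factor

$$2^{-(n_\gamma-m_{\beta(v)})_+}\le2^{-(n_\gamma-M_v)_+}.$$

Since $k$ is the top site of $v$ with the smaller $e'$-coordinate, $v$ determines $w$.

*Case 2: at least one of $k,k'$ is an input.* Then the later of the two spins is chosen at an input step. By Lemma 2.2(2), the bound at that step improves from $1$ to

$$4^{-n_\gamma}\le2^{-(n_\gamma-M_{w^k})_+}.$$

This step also determines $w$.

Distinct tetrahedra $w$ thus use distinct steps, and the improvements multiply. ∎

The first sum in (3.1) can be very negative. Averaging over the sweeps removes this defect.

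**Lemma 3.2.** *We have $\omega_\ell(X_{\mathbf n})\le2^{-\mathcal E(\mathbf n)/48}$.*

*Proof.* As the sweep varies, $\beta(v)$ runs twice through the six bonds of $v$. The pair $(\gamma(w),k(w))$ runs once through the twelve pairs consisting of a bond of $w$ and one of its sites. The sum of the twelve exponents $A$ is therefore

$$\Sigma=2\sum_{v\in\Lambda}\sum_{\beta\subset v}(m_\beta-n_\beta)+\sum_{w\in\Lambda}\sum_{k\in w}\ \sum_{\gamma:\,k\in\gamma\subset w}(n_\gamma-M_{w^k})_+ .$$

The bonds of $v$ form three pairs of opposite bonds. Let $p_i$ and $q_i$ be the larger and smaller scale in the $i$-th pair, numbered so that $p_1\ge p_2\ge p_3$. Then $m_\beta=p_2$ on the first pair and $m_\beta=p_1$ on the other two. Hence

$$\sum_{\beta\subset v}(m_\beta-n_\beta)=(p_2-p_3)+\sum_{i=1}^3(p_1-q_i)\ge O_v .$$

Every bond $\gamma\subset w$ has $n_\gamma\ge M_w-O_w$. The terms of the second sum in $\Sigma$ are nonnegative. Keeping a quarter of one term for each $(w,k)$, we get

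$$\sum_{\gamma:\,k\in\gamma\subset w}(n_\gamma-M_{w^k})_+\ge\tfrac14(M_w-M_{w^k})_+-\tfrac14O_w .$$

Since $M$ vanishes outside $\Lambda$, we have

$$\sum_{w\in\Lambda}\sum_{k\in w}(M_w-M_{w^k})_+=\sum_{k\in V(\Lambda)}\Delta_k .$$

It follows that

$$\Sigma\ge\sum_vO_v+\tfrac14\sum_k\Delta_k\ge\tfrac14\mathcal E(\mathbf n).$$

By Proposition 2.3, all twelve sweeps give the same measure $\omega_\ell$. The geometric mean of the twelve bounds from Lemma 3.1 is $2^{-\Sigma/12}$. ∎

**Lemma 3.3.** *There is an absolute constant $C_0$ such that $\sum_{\mathbf n}2^{-\mathcal E(\mathbf n)/96}\le C_0^{|\Lambda|}$.*

*Proof.* Fix a sweep. To each $v\in\Lambda$ attach the integer $j_v=M_v-M_{v^{k(v)}}$ and the six nonnegative integers $i_\beta=M_v-n_\beta$, for $\beta\subset v$. Since $v^{k(v)}$ lies below $v$, these data determine $\mathbf n$ by induction on the height. The sites $k(v)$ are distinct, so

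$$\mathcal E(\mathbf n)\ge\sum_v|j_v|+\tfrac16\sum_\beta i_\beta .$$

We may take $C_0=\big(\sum_{j\in\mathbb Z}2^{-|j|/96}\big)\big(\sum_{i\ge0}2^{-i/576}\big)^6$. ∎

### 3.2 Main results

We now regard $\omega_\ell$ as a measure on the compact space $X$, and $\mathcal E$ as a function on $X^\circ$.

> **Theorem 3.4.** For every finite $\Lambda$, the following hold.
>
> 1. $\int2^{\mathcal E/96}\,d\omega_\ell\le C_0^{|\Lambda|}$ for all $\ell$.
> 2. The function $\ell\mapsto\omega_\ell(F)$ is continuous for every $F\in C(X)$. In particular, $\mathbf L_*\sigma$ has the continuous density $\rho_\Lambda(\ell)=\omega_\ell(X)\le C_0^{|\Lambda|}$.
> 3. For every $\ell$, the set $\mathbf L^{-1}(\ell)\setminus X^\circ$ has dimension less than $D$.

*Proof.* Part (1) follows from Lemmas 3.2 and 3.3.

For (2), note that only finitely many $\mathbf n$ satisfy $\mathcal E(\mathbf n)\le b$, by Lemma 3.3. So there is $\chi_b\in C_c(X^\circ)$ with $0\le\chi_b\le1$ and $\chi_b=1$ on $\{\mathcal E\le b\}$. By (1),

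$$\sup_\ell\omega_\ell(1-\chi_b)\le C_0^{|\Lambda|}2^{-b/96}.\tag{3.3}$$

Thus $\omega_\ell(F)$ is a uniform limit of the continuous functions $\omega_\ell(\chi_bF)$. The assertion about the density follows from (2.3).

The set in (3) is real algebraic. Suppose its dimension is at least $D$. Then it contains a smooth compact $D$-dimensional disc. The $\varepsilon$-neighbourhood of this disc has $\sigma$-measure at least $c\varepsilon^{3|\Lambda|}$, and $\mathbf L$ maps it into a ball of radius $c'\varepsilon$ about $\ell$. For fixed $b$ and small $\varepsilon$, the function $1-\chi_b$ equals $1$ on this neighbourhood.

Apply (2.3), let $\varepsilon\to0$, and use (2). We obtain $\omega_\ell(1-\chi_b)\ge c''>0$, with $c''$ independent of $b$. This contradicts (3.3). ∎

## 4 Finite Samples

In this section we prove Theorems 1.1 and 1.2. For $h\in\mathbb R^3$ put

$$H=\frac12\sum_{v\in\Lambda}|L_v-h|^2,\qquad Z_\Lambda(T)=\int e^{-H/T}d\sigma,\qquad \nu_{\Lambda,T}=\frac{e^{-H/T}\sigma}{Z_\Lambda(T)} .$$

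The model of the introduction is $h=0$. A nonzero $h$ is a magnetic field coupled to the total spin of each tetrahedron, and $|h|=4$ is saturation.

Write $\mathbf h=(h)_{v\in\Lambda}$ and $G=\mathbf L^{-1}(\mathbf h)$. At a point of $G$ the Hessian of $H$ is $d\mathbf L^*d\mathbf L$. The product of its $3|\Lambda|$ largest eigenvalues is $J^2$, so the weight (1.1) is $J^{-1}$.

> **Theorem 4.1.** Let $\Lambda$ be finite and nonempty, and let $|h|<4$. Then the set of ground states is $G$, it has dimension $D$, and
> $$0<\int_GJ^{-1}\,d\mathcal H^D<\infty .$$
> As $T\to0$:
>
> 1. $Z_\Lambda(T)=(2\pi T)^{3|\Lambda|/2}\big(\rho_\Lambda(\mathbf h)+o(1)\big)$, with $\rho_\Lambda(\mathbf h)>0$;
> 2. $\nu_{\Lambda,T}$ converges weakly to the normalization of $J^{-1}\mathcal H^D|_G$, which has the same null sets as $\mathcal H^D|_G$;
> 3. the heat capacity $T^{-2}\operatorname{Var}(H)$ tends to $\frac32|\Lambda|$.

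*Proof.* There are four pairwise non-collinear unit vectors with sum $h$. For $h=0$ take the vertices of a regular tetrahedron. For $h\ne0$ take $h/4+\sqrt{1-|h|^2/16}\;u_i$, where the $u_i$ form a square on the unit circle of $h^\perp$.

Put the $i$-th vector on all sites of $\mathcal F+a_i$. This gives a point of $G\cap X^\circ$. Hence $G$ is the set of ground states, and $\rho_\Lambda(\mathbf h)>0$ by (2.2).

By Theorem 3.4(3), $G$ has dimension $D$ and $\mathcal H^D(G\setminus X^\circ)=0$. Thus

$$\omega_{\mathbf h}=(4\pi)^{-|V(\Lambda)|}J^{-1}\mathcal H^D|_G ,$$

and $0<J<\infty$ almost everywhere on $G$. This measure is finite by Theorem 3.4(1).

For $F\in C(X)$, formula (2.3) gives

$$\int Fe^{-H/T}d\sigma=T^{3|\Lambda|/2}\int_{(\mathbb R^3)^\Lambda}\omega_{\mathbf h+\sqrt T\xi}(F)\,e^{-|\xi|^2/2}\,d\xi .$$

Parts (1) and (2) follow from Theorem 3.4(2) and dominated convergence. In the same way, all moments of $\xi=(\mathbf L-\mathbf h)/\sqrt T$ converge to those of a standard Gaussian vector in dimension $3|\Lambda|$. Since $H/T=|\xi|^2/2$, this proves (3). ∎

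From now on $h=0$.

> **Theorem 4.2.** There is an absolute constant $c_0>0$ such that, for every finite $\Lambda$ and $0<T\le1$,
> $$c_0^{|\Lambda|}\le(2\pi T)^{-3|\Lambda|/2}Z_\Lambda(T)\le C_0^{|\Lambda|}.$$
> The upper bound holds for all $T>0$. Consequently the free energy per spin of the infinite lattice is $-\frac34T\log T+O(T)$ as $T\to0$.

*Proof.* Let $g_T$ be the centred Gaussian density on $\mathbb R^3$ with covariance $T\,\mathrm{Id}$. The middle expression equals $\int\prod_vg_T(L_v)\,d\sigma$. The upper bound follows from $\rho_\Lambda\le C_0^{|\Lambda|}$.

For the lower bound, integrate out the top pairs in the reverse order of a sweep. By Lemma 2.2(1), the tetrahedron $v$ contributes

$$\int_{|P|<2}\frac{g_T(P_v+P)}{8\pi|P|}\,dP\ \ge\ \frac1{16\pi}\int_{B(P_v,2)}g_T .$$

Since $|P_v|\le2$, the ball $B(P_v,2)$ contains the ball of radius $\sqrt T$ centred at $\frac12\sqrt T\,P_v$. This centre is within $\sqrt T$ of the origin. The contribution is therefore bounded below by an absolute constant.

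For large cubes, $|V(\Lambda)|/|\Lambda|\to2$. This gives the last assertion. ∎

Combining (2.3) with the lower bound, we obtain for every measurable $F\ge0$ and $T\le1$

$$\nu_{\Lambda,T}(F)\le c_0^{-|\Lambda|}\sup_\ell\omega_\ell(F).\tag{4.1}$$

## 5 Infinite Samples

In this section the volume limit is taken first. We control collinear bonds, and then prove absolute continuity on the configurations that have none.

A *periodic sample* is a nonempty set $\mathcal A$ of tetrahedra together with a subgroup $\Gamma\subset\mathcal F$ that preserves $\mathcal A$ and has finitely many orbits on it. Wires and films have $\Gamma$ of rank one and two. The full lattice and its periodic perforations have $\Gamma$ of rank three.

We write $\mu_T$ for any $\Gamma$-invariant Gibbs state, in the Dobrushin–Lanford–Ruelle sense, of $\frac12\sum_{v\in\mathcal A}|L_v|^2$ at temperature $T\le1$. A *zero-temperature state* $\mu$ is a weak limit of such states along a sequence $T\to0$. We let $\mu^\circ$ be the restriction of $\mu$ to the event that $s_\beta>0$ for all bonds of $\mathcal A$.

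### 5.1 Collinear bonds

Choose orbit representatives $\mathcal A_0\subset\mathcal A$. Let $\Gamma_r$ be the box of radius $r$ with respect to a basis of $\Gamma$, and put $\Lambda_r=\mathcal A_0+\Gamma_r$.

**Lemma 5.1.** *Let $\phi\ge0$ be a measurable function of the spins of a finite nonempty set $\Theta\subset\mathcal A$. Let $\Phi_r$ be the sum of the translates of $\phi$ by those $g\in\Gamma$ for which $\Theta+g\subset\Lambda_r$. If $\nu_{\Lambda_r,T}(e^{\Phi_r})\le C^{|\Lambda_r|}$ for all $r$, then $\mu_T(\phi)\le|\mathcal A_0|\log C$.*

*Proof.* Let $b_r=o(|\Gamma_r|)$ be the number of tetrahedra of $\mathcal A\setminus\Lambda_r$ that meet $V(\Lambda_r)$. Each has energy between $0$ and $8$. By the Gibbs property, the marginal of $\mu_T$ on $V(\Lambda_r)$ is at most $e^{8b_r/T}\nu_{\Lambda_r,T}$. Jensen's inequality gives

$$\mu_T(\Phi_r)\le8b_r/T+|\Lambda_r|\log C .$$

The sum $\Phi_r$ has $(1-o(1))|\Gamma_r|$ terms, all with the same mean. Divide by $|\Gamma_r|$ and let $r\to\infty$. ∎

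**Proposition 5.2.** *Every zero-temperature state $\mu$ is carried by configurations with $L_v=0$ for all $v\in\mathcal A$. If $\mathcal A$ is not the full lattice, then $\mu=\mu^\circ$. If it is the full lattice, then $\mu-\mu^\circ$ is carried by configurations in which all spins are collinear.*

*Proof.* By Theorem 4.2,

$$\nu_{\Lambda,T}(e^{H/2T})=Z_\Lambda(2T)/Z_\Lambda(T)\le C^{|\Lambda|}.$$

Lemma 5.1 gives $\mu_T(|L_v|^2)=O(T)$, which proves the first assertion.

Define $M_v,O_v,\Delta_k$ as in Section 3, with $\mathcal A$ in place of $\Lambda$. They are finite $\mu_T$-almost surely. They agree with the quantities defined for $\Lambda_r$ whenever the tetrahedra of $\mathcal A$ involved lie in $\Lambda_r$. By (4.1) and Theorem 3.4(1),

$$\nu_{\Lambda_r,T}(2^{\mathcal E/96})\le(C_0/c_0)^{|\Lambda_r|}.$$

Lemma 5.1 shows that $\mu_T(O_v)$ and $\mu_T(\Delta_k)$ are bounded uniformly in $T$.

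Suppose $\mathcal A$ is not the full lattice, and let $\beta\subset v\in\mathcal A$. Follow a path of adjacent tetrahedra from $v$ until it first leaves $\mathcal A$. Then $n_\beta\le M_v\le\sum\Delta_k$, where the sum runs over the sites crossed by the path. Hence

$$\mu_T\{s_\beta<2^{-j}\}\le C_\beta/j .$$

This event is open, so the bound passes to $\mu$. Thus $\mu\{s_\beta=0\}=0$.

For the full lattice, a path between two bonds $\beta$ and $\gamma$ gives $\mu_T(|n_\beta-n_\gamma|)\le C_{\beta\gamma}$. As before,

$$\mu\{s_\beta<2^{-j}s_\gamma\}\le C_{\beta\gamma}/j ,$$

so $\mu\{s_\beta=0<s_\gamma\}=0$. Almost surely, either no bond is collinear or all are. ∎

### 5.2 Absolute continuity

Fix the sweep $(e_3,e_1)$ and apply it to $\mathcal A$. Consider one step, and let $Y$ be the spin or pair that it chooses. Let $W$ be a finite set of sites chosen earlier. For a pair step $v$ we require that $W$ contain the bottom sites of $v$. The *reference kernel* $\lambda(S_W,dY)$ is $\sigma$ for an input step and $\kappa_{-P_v}$ for a pair step. All laws below are taken under the finite measure $\mu^\circ$.

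**Lemma 5.3.** *The law of $(S_W,Y)$ is absolutely continuous with respect to $\operatorname{law}(S_W)\otimes\lambda$.*

*Proof.* It suffices to show that $\mu^\circ(B)=0$ whenever all sections $B_x=\{y:(x,y)\in B\}$ of a Borel set $B$ are $\lambda(x,\cdot)$-null. By inner regularity we may assume that $B$ is compact. For a pair step we may also assume that $L_v=0$ and that $Y$ is non-collinear on $B$.

Fix $\eta\in(0,1)$. We claim that $B$ has an open neighbourhood $B'$ such that, for all $x$,

$$\sigma(B'_x)\le\eta\quad\text{(input step)},\qquad \kappa_P(B'_x)\le\eta\ \text{ for all }P\quad\text{(pair step)}.\tag{5.1}$$

Suppose this fails for a pair step. Then the $1/j$-neighbourhood of $B$ has mass greater than $\eta$ under some $\delta_{x_j}\otimes\kappa_{P_j}$. Along a subsequence, $(x_j,P_j)\to(x,P)$. Our assumptions on $B$ force $P=-P_v(x)$ and $0<|P|<2$. By weak convergence, $\delta_x\otimes\kappa_P$ gives mass at least $\eta$ to every closed neighbourhood of $B$, and hence to $B$. This is a contradiction. The same argument applies to an input step.

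Let $\Theta$ be the set of tetrahedra of $\mathcal A$ that contain a site of $W$ or of $Y$. If $\Theta+g\subset\Lambda_r$, the translated sites are chosen by the same steps in $\Lambda_r$ as in $\mathcal A$. For a set $U$ of such $g$, let $B'_U$ be the event that all the corresponding translates of $B'$ occur.

In the sweep of $\Lambda_r$, use (5.1) at the steps indexed by $U$. At the other steps use the bounds $1$ and $2^{n_\beta-m_\beta}\le2^{O_v}$ from the proof of Lemma 3.1. This gives

$$\omega_\ell(X_{\mathbf n}\cap B'_U)\le\eta^{|U|}2^{\mathcal E(\mathbf n)}.$$

Take the geometric mean of this bound and Lemma 3.2, with weights $1/100$ and $99/100$. Since $\frac1{100}-\frac{99}{4800}<-\frac1{96}$, Lemma 3.3 and (4.1) yield

$$\nu_{\Lambda_r,T}(B'_U)\le(C_0/c_0)^{|\Lambda_r|}\,\eta^{|U|/100}.$$

Put $\phi=\log(1+\eta^{-1/100})\,1_{B'}$. Then $e^{\Phi_r}=\sum_U\eta^{-|U|/100}1_{B'_U}$, so

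$$\nu_{\Lambda_r,T}(e^{\Phi_r})\le(2C_0/c_0)^{|\Lambda_r|}.$$

By Lemma 5.1,

$$\mu_T(B')\le\frac{|\mathcal A_0|\log(2C_0/c_0)}{\log(1+\eta^{-1/100})}.$$

As $B'$ is open, the same bound holds for $\mu(B')$, and hence for $\mu(B)$. Let $\eta\to0$. ∎

The lemma can be iterated. Let $Y_1,\dots,Y_m$ be the variables of finitely many steps, in order, and let $W$ be chosen before all of them. Suppose the bottom spins of each pair step occur in $S_W$ or in an earlier $Y_i$. Then

$$\operatorname{law}(S_W,Y_1,\dots,Y_m)\ll\operatorname{law}(S_W)\otimes\lambda_1\otimes\dots\otimes\lambda_m .\tag{5.2}$$

It remains to control the law of the initial spins.

**Lemma 5.4.** *Let $W$ be a finite set of top sites of tetrahedra of $\mathcal A$, all at one height. Then $\mu^\circ$-almost surely any two or three of the spins $S_W$ are linearly independent.*

*Proof.* The circle traced by $S$ in (2.1) lies in an affine plane that misses the origin. It therefore meets any proper linear subspace in at most two points. By Lemma 5.3, a top spin almost surely avoids any given proper subspace determined by finitely many earlier spins.

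Take two or three sites of $W$, and let $v$ be the last pair step that chooses one of them. If $v$ chooses only one, we conclude by the preceding remark and induction.

If $v$ chooses two, their spins $S,S'$ are independent by the definition of $\mu^\circ$. A third spin $S''$ comes from an earlier pair step at the same height. The vector $P_v$ is determined before that step, so almost surely $S''\notin\mathbb RP_v$. In the notation of (2.1), with $P=-P_v$,

$$|\det(S,S',S'')|=R_P\,|\det(P,u,S'')| .$$

This vanishes for only two values of $u$, and Lemma 5.3 completes the proof. ∎

**Lemma 5.5.** *Let $I$ be a finite set of top sites of tetrahedra of $\mathcal A$, all at one height. Then the law of $S_I$ is absolutely continuous on $(\mathbb S^2)^I$.*

*Proof.* Put $m=|I|+1$. Let $Q_1$ be the set of tetrahedra with a top site in $I$. Let $Q_{j+1}$ be the set of tetrahedra of $\mathcal A$ whose top bond contains a bottom site of a member of $Q_j$. Put $Q=Q_1\cup\dots\cup Q_m$.

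The inputs of $Q$ split into the set $N$ of those that are inputs of $\mathcal A$, and a remaining set $W$. The sites of $W$ are bottom sites of $Q_m$, and Lemma 5.4 applies to them. Fix $S_W$ with the independence property of that lemma. By (5.2), it suffices to show that the reference kernels on $Q$ give $S_I$ an absolutely continuous law.

*An analytic parametrization.* For a top site $k$ of $v$, let $k^*$ be the bottom site of $v$ with the same second coordinate. Given $S_N$ and $t\in\mathbb R^Q$, define the remaining spins recursively by

$$S_k=-\exp(t_v\widehat P_v)\,S_{k^*},\qquad\text{where }\widehat Px=P\times x .$$

If $0<|P_v|<2$, then the top pair runs at constant nonzero speed around the circle carrying $\kappa_{-P_v}$ as $t_v$ varies. Otherwise $\kappa_{-P_v}=0$. The iterated reference measure is therefore absolutely continuous with respect to the image of $\sigma\otimes dt$.

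The resulting map

$$\Psi:(\mathbb S^2)^N\times\mathbb R^Q\longrightarrow(\mathbb S^2)^I$$

is real analytic on a connected manifold. If it is a submersion at one point, then it is a submersion almost everywhere, and preimages of null sets are null. So it suffices to find one such point.

*A point of submersion.* Take $t=0$, and choose $S_N$ so that any two or three of the spins on $W\cup N$ are linearly independent.

The bonds $\{k,k^*\}$ of the full lattice join up into straight lines with directions $(\pm1,0,1)$, which we call *strands*. Every site lies on exactly one strand, and distinct sites of $I$ lie on distinct strands. A tetrahedron $v$ is traversed by two strands. They have second coordinates $v_2\pm1$, and their projections to the $(x_1,x_3)$-plane cross at $(v_1,v_3)$. Thus two strands traverse at most one common tetrahedron. At $t=0$, spins are simply copied along strands with alternating signs.

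Let $i\in I$, and follow its strand downward in $Q$ until it reaches an input of $Q$. If this input lies in $N$, varying its spin moves $S_i$ in both tangent directions and fixes the other spins of $I$.

Otherwise the strand traverses $m$ tetrahedra of $Q$. At most $|I|-1$ of them are traversed by the strand of another site of $I$. Choose two of the remaining ones, $v$ and $v'$. Up to sign, the second strands at $v$ and $v'$ carry input spins $x$ and $x'$. These inputs lie on distinct strands, both different from that of $i$, so $S_i,x,x'$ are linearly independent. At $t=0$,

$$\frac{\partial S_i}{\partial t_v}=\pm\,x\times S_i,\qquad\frac{\partial S_i}{\partial t_{v'}}=\pm\,x'\times S_i ,$$

while the other spins of $I$ have zero derivative in $t_v$ and $t_{v'}$. These two vectors span the tangent plane at $S_i$. As $i$ was arbitrary, $d\Psi$ is surjective. ∎

Call a finite nonempty $\Lambda\subset\mathcal A$ a *pyramid* if, for every $v\in\Lambda$ not of minimal height in $\Lambda$, the tetrahedra of $\mathcal A$ adjacent to $v$ from below also belong to $\Lambda$. Every finite subset of $\mathcal A$ is contained in a pyramid.

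> **Theorem 5.6.** Let $\mu$ be a zero-temperature state of a periodic sample $\mathcal A$. On every pyramid $\Lambda$, the marginal of $\mu^\circ$ is absolutely continuous with respect to $\mathcal H^D$ on the ground states of $\Lambda$. Moreover:
>
> 1. if $\mathcal A$ is not the full lattice, then $\mu=\mu^\circ$;
> 2. if $\mathcal A$ is the full lattice, then $\mu-\mu^\circ$ is carried by the collinear ground states.

*Proof.* Let $I$ be the set of inputs of $\Lambda$ that are not inputs of $\mathcal A$. Since $\Lambda$ is a pyramid, they are bottom sites of its lowest layer, and Lemma 5.5 applies to them.

Use (5.2) with $W=I$ and with the remaining steps of $\Lambda$. The marginal of $\mu^\circ$ is then absolutely continuous with respect to the iterated measure of Section 2.3 at $\ell=0$. It is carried by $X^\circ$, so it is absolutely continuous with respect to $\omega_0$. Formula (2.2) gives the first assertion. Parts (1) and (2) are Proposition 5.2. ∎
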